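\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection}{1em}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CC}{\mathfrak{C}^1}
\newcommand{\Ekt}{\mathbb{E}(\kappa,\tau)}
\newcommand{\nil}{\mathrm{Nil}_3}
\newcommand{\SL}{\widetilde{SL_2}(\R)}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\title{\bf A short proof of the Delaunay classification for\\ prescribed mean curvature in $\nil$ and $\SL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bueno's classification of the complete rotational surfaces in the Heisenberg space and in the universal cover of $SL_2(\R)$ whose mean curvature is a prescribed $C^1$ function of the angle function. The phase plane analysis is replaced by one scalar equation, which says that the flux through the parallels grows with the distance to the axis. The same equation gives short proofs of the existence and non-existence results for rotational tori.
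\end{abstract}

\section{Introduction}

By a theorem of Delaunay, a complete surface of revolution in $\R^3$ with nonzero constant mean curvature (CMC) is a cylinder, a sphere, an unduloid or a nodoid. The same four types appear in the homogeneous spaces $\Ekt$, $\kappa\le0$, when the mean curvature exceeds $\sqrt{-\kappa}/2$. See \cite{HsHs} for $\mathbb{H}^2\times\R$, \cite{Tom} for the Heisenberg space $\nil$, and \cite{Gor,Tor} for $\SL$. In all these cases the equation of the profile curve has a first integral. We are concerned with a larger class of surfaces, for which none is available in general.

\begin{defi}
Let $\h\in C^1([-1,1])$, and let $\xi$ be the unit vertical Killing field of $\Ekt$. An immersed surface with unit normal $\eta$ is an \emph{$\h$-surface} if its mean curvature is $H=\h(\nu)$, where $\nu=\langle\eta,\xi\rangle$ is its \emph{angle function}.
\end{defi}

Bueno, G\'alvez and Mira \cite{BGM} extended Delaunay's theorem to positive even functions $\h$ in Euclidean space by studying a phase plane. Bueno carried the method to the product spaces \cite{Bue1}, and then to $\nil$ and $\SL$ \cite{Bue2}, for functions in the class
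\[
\CC=\{\h\in C^1([-1,1]):\ \h(y)=\h(-y)>0\ \text{ and }\ 4\h(y)^2+\kappa(1-y^2)>0\ \text{ for all }y\}.
\]
Our purpose is to give a simpler proof of the main result of \cite{Bue2}, Theorem 1.3 there. The spaces $\nil$ and $\SL$ correspond to $\tau>0$, and allowing $\tau=0$ costs nothing.

\begin{teo}\label{main}
Let $\kappa\le0$, $\tau\ge0$ and $\h\in\CC$. Up to vertical translations, the complete rotational $\h$-surfaces in $\Ekt$ with a given axis are exactly the following:
\begin{enumerate}
\item The vertical cylinder of CMC $\h(0)$, whose radius in the standard coordinate model is $x_0=2\big(\sqrt{4\h(0)^2+\kappa}+2\h(0)\big)^{-1}$.
\item An embedded $\h$-sphere, whose angle function is strictly monotone along the profile.
\item A one-parameter family of properly embedded $\h$-unduloids.
\item A one-parameter family of properly immersed $\h$-nodoids. Each one either is vertically periodic with self-intersections, or closes up to an embedded torus.
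\end{enumerate}
\end{teo}

The only earlier proof that we know is the one in \cite{Bue2}. It follows orbits through two phase planes glued along their boundaries, each divided into four monotonicity regions by an axis and a nullcline that has to be located. Near the rotation axis it relies on an existence result from \cite{GaMi} and on the removable singularity theorem of \cite{LeRo}.

Here we cut the profile at its vertical tangents. On each resulting arc, the sine $u$ of the inclination is a function of the distance $r$ to the axis, and
\[
(Su)'=2S\,\h(\nu)>0,
\]
where $2\pi S(r)$ is the length of a circle of radius $r$ in the base. So the flux $Su$ is monotone and has limits at both ends of the arc. The limit at the inner end is positive, zero or negative, and this gives an unduloid, the sphere or a nodoid. Beyond calculus, we use only the contraction principle and the basic theory of the Cauchy problem.

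Several ingredients have antecedents. For constant $\h$, the displayed equation integrates to the classical first integral. Taking $u$ as a function of $r$ is the approach of Carretero and Castro \cite{CaCa} to Weingarten surfaces in $\R^3$, and of de Lima, Ramos and dos Santos \cite{LRS} in product spaces. It also occurs in \cite[Section 3.4]{Bue2}, where it serves to bound the orbits. The reflection symmetry and the role of the condition $\h'(0)=0$ are as in \cite{BGM,Bue2}. The quotient $p$ of Section \ref{axis} is, in $\R^3$, the principal curvature used as a variable in \cite{FeMi}. The monotonicity of the angle function is known for much more general Weingarten spheres with smooth data \cite{GaMi}. Our argument for it is a computational form of the one-way crossing of the nullcline in \cite{Bue2}.

We also recover the second result of \cite{Bue2}, Theorem 1.4 there.

\begin{teo}\label{tori}
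Let $\kappa\le0$ and $\tau>0$.
\begin{enumerate}
\item If $\h\in\CC$ is non-increasing on $[-1,0]$, then $\Ekt$ contains no rotational $\h$-torus.
\item For some $\h\in\CC$, the space $\Ekt$ contains an embedded rotational $\h$-torus.
\end{enumerate}
\end{teo}

Section \ref{spaces} fixes the coordinates. In Section \ref{rot} we derive the equations of the profile and describe its arcs. Theorems \ref{main} and \ref{tori} are proved in Sections \ref{proofmain} and \ref{prooftori}.

\section{The $\Ekt$ spaces}\label{spaces}

Fix $\kappa=-m^2$ with $m\ge0$, and $\tau\ge0$. In cylindrical coordinates $(x,\varphi,z)$, with $0\le x<2/m$, the standard model of $\Ekt$ has the metric
\[
\lambda^2(dx^2+x^2d\varphi^2)+(dz-\tau\lambda x^2d\varphi)^2,\qquad \lambda=(1+\kappa x^2/4)^{-1},
\]
and $\xi=\partial_z$. For $\tau>0$ this is $\nil$ if $\kappa=0$ and $\SL$ if $\kappa<0$. Vertical translations and rotations about the $z$-axis are isometries that preserve $\xi$.

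We use the distance $r=\int_0^x\lambda\in[0,\infty)$ to the axis as radial coordinate, and a prime denotes $d/dr$. Put
\[
S=\lambda x=\frac{\sinh mr}{m},\qquad k=\frac{S'}{S}=m\coth mr,\qquad w=\sqrt{1+\tau^2x^2},
\]
where $S=r$ and $k=1/r$ if $m=0$. The metric becomes $dr^2+S^2d\varphi^2+(dz-\tau xS\,d\varphi)^2$, with volume element $S\,dr\,d\varphi\,dz$, and
\begin{equation}\label{xk}
x'=1+\kappa x^2/4,\qquad kx=1-\kappa x^2/4 .
\end{equation}
The function $S$ is increasing, and $k$ decreases from $\infty$ to $m$ with $k'<0$.

From now on $\h\in\CC$. Since $2\h(0)>m$, there is a unique $r_0$ with $k(r_0)=2\h(0)$. By \eqref{xk}, $x(r_0)$ is the number $x_0$ of Theorem \ref{main}.

A \emph{rotational surface} is a connected immersed $C^2$ surface obtained by rotating a profile curve of the half-plane $\{(r,z):r\ge0\}$ about the $z$-axis. As usual, we do not distinguish a surface from its covers.

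\section{Rotational $\h$-surfaces}\label{rot}

\subsection{Basic formulas.} Away from the axis, parametrize the profile $(r(t),z(t))$ so that $w\dot r=\cos\theta$ and $\dot z=\sin\theta$ for an angle $\theta(t)\in\R/2\pi\mathbb{Z}$. The vector
\[
\eta=-\sin\theta\,\partial_r+\frac{\tau x\cos\theta}{wS}\,\partial_\varphi+w\cos\theta\,\partial_z
\]
has length one and is orthogonal to the profile and to $\partial_\varphi$. We choose the direction of $t$ so that it is the given unit normal. Then $\nu=\cos\theta/w$. Extending $\theta$ locally to a function of $(r,z)$, we get
\[
2H=-\operatorname{div}\eta=\frac1S\,\partial_r(S\sin\theta)-\partial_z(w\cos\theta)=k\sin\theta+w\dot\theta .
\]
So the surface is an $\h$-surface if and only if
\begin{equation}\label{sys}
\dot r=\nu=\frac{\cos\theta}{w},\qquad \dot z=\sin\theta,\qquad w\dot\theta=2\h(\nu)-k\sin\theta .
\end{equation}
This system is $C^1$ on $\{r>0\}$. The equations for $(r,\theta)$ do not involve $z$, and their only equilibrium is $(r_0,\pi/2)$, which gives the cylinder.

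Since $\h$ is even, $(r(-t),-z(-t),\pi-\theta(-t))$ solves \eqref{sys} whenever $(r,z,\theta)$ does. We call it the \emph{mirror} solution. As $\pi-\theta\equiv\theta$ when $\cos\theta=0$, uniqueness for the Cauchy problem gives:
\begin{quote}
(R) \emph{If $\cos\theta(t_0)=0$, then reversing time about $t_0$ reflects the profile in the line $z=z(t_0)$.}
\end{quote}

An \emph{arc} is the restriction of a maximal solution of \eqref{sys} to a maximal interval on which $\cos\theta>0$. Along an arc $r$ increases, and ranges over some interval $(a,b)$. As functions of $r$, the height $z$ and $u=\sin\theta\in(-1,1)$ satisfy $z'=u/\nu$, with $\nu=\sqrt{1-u^2}/w>0$, and
\begin{equation}\label{flux}
u'=2\h(\nu)-ku,\qquad\text{that is,}\qquad (Su)'=2S\,\h(\nu)>0 .
\end{equation}
Conversely, a solution of \eqref{flux} with $|u|<1$ defines a piece of an arc through $dt=dr/\nu$.

\subsection{The ends of an arc.} Arcs are considered up to translations of $t$ and $z$.

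\begin{pro}\label{ends}
Every arc has $b<\infty$, and reaches $r=b$ in finite time with $u=1$. At its inner end, one of the following holds:
\begin{enumerate}
\item[\rm(S)] $a=0$, and $Su\to0$ as $r\to0$.
\item[\rm(U)] $0<a<r_0$, and the arc reaches $r=a$ in finite time with $u=1$.
\item[\rm(N)] $a>0$, and the arc reaches $r=a$ in finite time with $u=-1$.
\end{enumerate}
Each value of $a$ allowed in {\rm(U)} or {\rm(N)} belongs to exactly one arc of that type.
\end{pro}

\begin{proof}
By compactness there is $\delta>0$ with $2\h(y)\ge m\sqrt{1-y^2}+2\delta$ on $[-1,1]$. Since $|u|\le\sqrt{1-\nu^2}$, we get $u'\ge2\delta-(k-m)\ge\delta$ for large $r$. As $|u|<1$, this forces $b<\infty$.

If $a=0$, then $|Su|\le S\to0$, which is (S). The flux $Su$ is monotone and bounded, so $u$ has a limit at every positive endpoint of $(a,b)$.

We claim that $(r,u)$ does not tend to $(r_0,1)$. Suppose that it does, and put
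\[
c=-k'(r_0)>0,\qquad E=1-u^2+c(r-r_0)^2 .
\]
Near that end we have $\nu\le\sqrt E$ and $1-u\le E$. Moreover $\h'(0)=0$, because $\h$ is even. Hence
\[
u'=2\big(\h(\nu)-\h(0)\big)+\big(k(r_0)-k\big)+k(1-u)=c(r-r_0)+o(\sqrt E),
\]
and so $E'=-2uu'+2c(r-r_0)=o(\sqrt E)$. Thus both $\sqrt E$ and $(\sqrt E)'$ tend to $0$, which gives $\sqrt E=o(|r-r_0|)$. This contradicts $E\ge c(r-r_0)^2$.

So at each positive endpoint $(r,\theta)$ converges to a point that is not an equilibrium. That point is therefore reached in finite time, and $\theta=\pm\pi/2$ there by the maximality of the arc. Now $w\dot\theta=2\h(0)+k>0$ at $\theta=-\pi/2$, while at $\theta=\pi/2$ the quantity $w\dot\theta=k(r_0)-k$ has the sign of $r-r_0$. Hence solutions leave the strip $|\theta|<\pi/2$ only through $\theta=\pi/2$, $r>r_0$. They enter it exactly at the points described in (U) and (N), one solution at each point. All these crossings are transversal.
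\end{proof}

\subsection{The arc that starts on the axis.}\label{axis} It remains to describe case (S).

\begin{pro}\label{cap}
There is exactly one arc of type {\rm(S)}. The surface that it generates extends across the axis as a $C^2$ $\h$-surface, with $\nu=1$ on the axis, and $\nu'<0$ on $(0,b)$.
\end{pro}

\begin{proof}
By \eqref{flux}, condition (S) means that $u=Tu$, where
\[
Tu(r)=\frac{2}{S(r)}\int_0^r S\,\h\big(\sqrt{1-u^2}/w\big).
\]
Since $S$ increases, $|Tu(r)|\le2r\max\h$. Let $L$ be a Lipschitz constant for $u\mapsto\h(\sqrt{1-u^2}/w)$ on $[-\frac12,\frac12]$, valid for all $w\ge1$. Take $\varepsilon>0$ with $2\varepsilon\max\h\le\frac12$ and $2\varepsilon L<1$. Then $T$ is a contraction of the space of continuous functions $[0,\varepsilon]\to[-\frac12,\frac12]$, and every arc of type (S) restricts to an element of this space. This gives existence and uniqueness.

As $r\to0$ we have $\nu\to1$. Hence $u=Tu$ gives $u/r\to\h(1)$, and then \eqref{flux} gives $u'\to\h(1)$. So $z'=wu/\sqrt{1-u^2}$ is $C^1$ up to $r=0$ and vanishes there. The radial graph of $z$ is therefore $C^2$ across the axis, where $H=\h(\nu)$ holds by continuity.

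For the monotonicity, put $p=u/x$ and write $\h$ for $\h(\nu)$. By \eqref{xk} and \eqref{flux},
\[
xp'=u'-px'=2(\h-p).
\]
Differentiating $w^2\nu^2=1-u^2$, and using $u^2+\tau^2x^2\nu^2=1-\nu^2$, we get
\[
w^2\nu\nu'=-uu'-\tau^2xx'\nu^2=x\Big(p^2-2\h p-\tau^2\nu^2-\frac\kappa4(1-\nu^2)\Big)=xG,
\]
where
\[
G=(p-\h)^2-D(\nu),\qquad D(y)=\h(y)^2+\tau^2y^2+\frac\kappa4(1-y^2).
\]
Note that $D>0$, because $\h\in\CC$. As $r\to0$ we have $p\to\h(1)$, so $G\to-D(1)<0$. At a zero of $G$ we have $\nu'=0$, and therefore
\[
G'=2(p-\h)p'=-\frac{4(p-\h)^2}{x}=-\frac{4D(\nu)}{x}<0 .
\]
This is impossible at the first zero of a function that starts out negative. Hence $G<0$, and so $\nu'<0$, on all of $(0,b)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

The profile has speed $(\dot r^2+\dot z^2)^{1/2}\le1$. So, for a complete rotational $\h$-surface, each component of the profile in $\{r>0\}$ is a maximal solution of \eqref{sys}. We list these solutions.

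If $\cos\theta\equiv0$, the solution is the equilibrium, and we get the cylinder. Otherwise the solution or its mirror contains an arc. By Proposition \ref{ends} and (R), a solution that contains an arc is its own mirror, up to translations of $t$ and $z$. So the solution itself contains an arc, and this arc determines it. There are three cases.

\medskip
\noindent\textbf{Case (S): the sphere.} By (R), the profile consists of the arc of Proposition \ref{cap} followed by its reflection in the line $z=z(b)$. The flux increases from $0$, so $u>0$, and $z$ is strictly increasing along the profile. Adding the two points on the axis, we obtain an embedded $\h$-sphere. Its angle function decreases strictly from $1$ to $0$ on the arc, and from $0$ to $-1$ on the reflected arc.

\medskip
In the other two cases (R) applies at both ends of the arc. Reflecting repeatedly, we see that the solution is defined for all $t$ and that $r$ is periodic, with range $[a,b]$. Over each period $z$ changes by $2P$, where
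\[
P=z(b)-z(a)=\int_a^b\frac u\nu\,dr .
\]

\noindent\textbf{Case (U): the unduloids.} The flux increases from $S(a)>0$. Hence $u>0$, so $\dot z>0$ everywhere and $P>0$. The profile is the graph $r=f(z)$ of a positive, non-constant, periodic function on $\R$. It generates a properly embedded $\h$-unduloid.

\medskip
\noindent\textbf{Case (N): the nodoids.} The flux increases from $-S(a)$ to $S(b)$, so $u$ has exactly one zero $\rho\in(a,b)$. The height decreases on $(a,\rho)$ and increases on $(\rho,b)$, and $\theta$ makes one full turn in each period. This is the profile of an $\h$-nodoid.

If $P\ne0$, then $|z|\to\infty$ as $|t|\to\infty$, so the immersion is proper. An interior point of the arc has the same height as the lower of its two ends, and at that point the arc meets its reflection. If $P=0$, the open arc lies strictly below the common height of its ends. Together with its reflection it forms a simple closed curve, which generates an embedded torus.

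\medskip
All the surfaces obtained are properly immersed and have no boundary. Hence they are complete, and each is the whole of any connected surface that contains it. By Propositions \ref{ends} and \ref{cap}, there is one sphere, one unduloid for each $a\in(0,r_0)$, and one nodoid for each $a\in(0,\infty)$. The two families are the solutions with initial data $(r,z,\theta)=(a,0,\pm\pi/2)$, so they depend continuously on $a$. Different values of $a$ give different surfaces, since $a=\min r$. \hfill$\Box$

\section{Proof of Theorem \ref{tori}}\label{prooftori}

By Section \ref{proofmain}, the rotational $\h$-tori are the nodoids with $P=0$, and they are embedded. For an arc of type (N) write $P=P_+-P_-$, where
\[
P_-=\int_a^\rho\frac{|u|}{\nu}\,dr,\qquad P_+=\int_\rho^b\frac u\nu\,dr .
\]
We follow the strategy of \cite[Section 5]{Bue2}. For the first item we compare points with opposite values of $u$. For the second we deform a constant function by making it large where $|\nu|$ is small.

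\subsection{Non-existence of tori.} Assume that $\h$ is non-increasing on $[-1,0]$, hence non-decreasing on $[0,1]$. On $(a,\rho)$ we have $u'=2\h(\nu)+k|u|>0$. So for each $v\in(0,1)$ there is a unique $r_v\in(a,\rho)$ with $u(r_v)=-v$, and
\[
P_-=\int_0^1g(v)\,dv,\qquad g(v)=\frac{v}{\nu(r_v)\,u'(r_v)} .
\]
Let $r\in(\rho,b)$ and $v=u(r)$. Since $w(r)\ge w(r_v)$, we have $\nu(r)\le\nu(r_v)$, and so
\[
u'(r)<2\h(\nu(r))\le2\h(\nu(r_v))<u'(r_v).
\]
Hence $g(u)u'<u/\nu$ on $(\rho,b)$, whatever the sign of $u'$. Integrating over $(\rho,b)$ gives $P_-<P_+$. Thus $P>0$ for every nodoid, and there are no rotational $\h$-tori.

\subsection{Existence of tori.} Fix $\rho>0$, and put $\nu_0=1/w(\rho)$ and $H_0=(k(\rho)+1)/2>m/2$. For $\mu\ge0$, the function
\[
\h_\mu(y)=H_0+\mu\,\big(\max\{\nu_0^2-y^2,0\}\big)^2
\]
belongs to $\CC$. Consider the arc for $\h_\mu$ through $(r,\theta)=(\rho,0)$. It is of type (N), since $u>0$ on the other types. It meets $\theta=\pm\pi/2$ transversally, so $P(\mu)$ is continuous in $\mu$. By the first item, $P(0)>0$.

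Take first $\mu=0$. As $u(\rho)=0$ and $\tau>0$, we have $\nu(\rho)=\nu_0$ and $\nu'(\rho)=-w'(\rho)/w(\rho)^2<0$. So $\nu\ge\nu_0$ on some interval $[\rho-\varepsilon,\rho]$. Since $\h_\mu=H_0$ on $[\nu_0,1]$, this piece belongs to the arc for every $\mu$. Therefore $P_-(\mu)$ is bounded below by a positive constant independent of $\mu$.

On $(\rho,b)$ we have $\nu\le\nu_0\cos\theta$ and $ku\le k(\rho)$, so
\[
u'=w\dot\theta\ge1+2\mu\nu_0^4\sin^4\theta .
\]
In particular $b\le\rho+1$, and by dominated convergence
\[
P_+(\mu)=\int_0^{\pi/2}\frac{\sin\theta}{\dot\theta}\,d\theta\le w(\rho+1)\int_0^{\pi/2}\frac{\sin\theta\,d\theta}{1+2\mu\nu_0^4\sin^4\theta}\longrightarrow0\qquad\text{as }\mu\to\infty .
\]
Hence $P(\mu)<0$ for large $\mu$, and $P(\mu_0)=0$ for some $\mu_0>0$. The corresponding nodoid is an embedded rotational $\h_{\mu_0}$-torus. \hfill$\Box$

\end{document}
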